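# Designing one-dimensional potentials below the diffraction limit on an atom chip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light patterns projected onto an atom chip trap can shape the potential of a one-dimensional (1D) Bose gas, but only down to the diffraction limit. We show that modulating the patterns in time removes this limit, without the use of internal states. For a given cloud, a peak light shift of order $N^2\ln^2N$ reproduces, to any accuracy, the many-body dynamics in any potential $N$ times finer than the limit. This order cannot be lowered in general. An array of matter-wave lenses does the same for a condensate of any length, at a cost of $N^4$ times logarithms. A static pattern needs a light shift that grows exponentially with the length. We also give a weaker drive that doubles the resolution. All results are analytical.

## 1. Introduction

What an ultracold gas can simulate depends on the potential that holds it. Flat-bottomed traps give access to homogeneous matter [1] and to many-body recurrences [2], and digital micro-mirror devices (DMDs) have made such landscapes programmable [3].

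Tajik et al. [4] brought this control to the atom chip. They added a DMD-shaped dipole potential to a tight magnetic guide and tuned it by feedback on the atomic density, reaching RMS deviations of 4–6% with a 4 µm spot. Learning algorithms have since cut the number of feedback steps about tenfold [5,6], and optimized error diffusion has reduced the halftoning noise [7]. In all of this work the potential follows the projected intensity. It is therefore arbitrary only on scales that the optics resolves.

Finer potentials have been proposed or realized with spin-dependent lattices and dark states [8–11], including the stroboscopic painting of arbitrary profiles [10]. These schemes rely on optical couplings between internal states. Two earlier ideas need only a scalar light shift, and we build on both. Gangat et al. [12] proposed to expand a wave packet, imprint a phase and shrink it again, and matter-wave magnifiers are now used for imaging [13,14]. In control theory, Duca and Nersesyan [15] and Beauchard and Pozzoli [16] proved that a few Fourier modes suffice to approximate any phase imprint in a short time. Those proofs use nested limits and do not bound the strength of the drive.

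In this paper we construct explicit diffraction-limited drives under which an interacting gas evolves as if it sat in a prescribed potential of any resolution. For a given cloud we determine the optimal growth of the light shift with the resolution, up to a constant factor. For long clouds we obtain a polynomial cost that does not depend on the length. To our knowledge neither bound was known. We improve the resolution of the method in [4], and make no claim about its measured error.

## 2. Basic design

We say that a function of $z$ has *bandwidth* $\kappa$ if it is bounded and its spectrum lies in $[-\kappa,\kappa]$. Bernstein's inequality then gives $\|u'\|_\infty\le\kappa\|u\|_\infty$ [17].

An objective transmits fields of bandwidth $Q/2$, where $Q=4\pi\,\mathrm{NA}/\lambda_{\rm dip}$. Every light shift therefore has bandwidth $Q$. Conversely, every non-negative function of bandwidth $Q$ is the squared modulus of a field of bandwidth $Q/2$ [17], and a DMD can encode complex fields [18]. The spot size in [4] corresponds to $Q\approx3.8\ \mu\mathrm m^{-1}$.

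We accordingly allow as a *drive* any real $W(z,t)$ that has bandwidth $Q$ at every instant. Its cost is the peak light shift $A=\sup|W|$. Adding the constant $A$ makes the drive repulsive everywhere and changes only a global phase.

The target is $V_{\rm T}=V_{\rm mag}+U$. The chip potential $V_{\rm mag}(z)$ includes its roughness, and we flatten it far outside the cloud so that it is bounded. The correction $U$ has bandwidth $NQ$ with $N\ge2$. Any bounded, uniformly continuous correction is a uniform limit of band-limited ones.

We use units with $\hbar=M=NQ=1$, where $M$ is the atomic mass. Thus $Q=1/N$, and raising $N$ means producing the same target with coarser optics. We write $\|\cdot\|$ for the $L^2$ norm and $C$ for constants independent of $N$ and of the accuracy parameter $\varepsilon$ used below.

Static patterns can resolve such a target only by superoscillation, which is known to be costly [19]. Suppose that $W$ stays within $U_*/2$ of $U_*\cos z+\text{const}$ on an interval containing $m+1\ge2$ extrema. The $m$-th finite difference of $W$ over these points has modulus at least $2^mU_*/2$. By Bernstein's inequality it is at most $(\pi Q)^mA$. Hence

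$$A\ \ge\ \frac{U_*}{2}\left(\frac{2N}{\pi}\right)^{m}. \tag{1}$$

For $N=2$ and the 160 µm box of [4], this exceeds $10^{40}U_*$. A time-averaged pattern also has bandwidth $Q$ and obeys the same bound.

The way around Eq. (1) is to move the atoms. Let $\Theta(z,t)$ be a phase and $w=\Theta'$ its velocity field. Let $X(Z,t)$ be the position of the point that starts at $Z$ and follows $w$, and let $Y$ be the inverse map. The operator

$$(D\chi)(z)=\sqrt{Y'(z)}\,\chi(Y(z))$$

is unitary and satisfies $(\partial_t+w\partial_z+\tfrac12w')D\chi=D\partial_t\chi$. As in fast-forward driving [20,21], we apply the potential that sustains this flow. To it we add a pattern $S$:

$$W=-\partial_t\Theta-\tfrac12w^2+S. \tag{2}$$

Direct differentiation gives, for any $\chi(Z,t)$,

$$\left(i\partial_t+\tfrac12\partial_z^2-W\right)e^{i\Theta}D\chi=e^{i\Theta}\Big\{D\big[(i\partial_t-S\circ X)\chi\big]+\tfrac12(D\chi)''\Big\}. \tag{3}$$

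If $\Theta$ has bandwidth $Q/2$ and $S$ has bandwidth $Q$, then $W$ is an allowed drive. The atoms, however, see $S\circ X$, which contains fine structure wherever the flow has stretched the cloud.

## 3. Implementation of a matter-wave lens

The drive has period $T\le1$. Each period opens with a pulse of length $t_p<T$, and $W=0$ for the rest of it. The pulse is meant to imprint the phase $TU$. It consists of steps that stretch the cloud, flash a pattern and undo the stretch.

Let $f$ be an odd periodic function of bandwidth $Q/2$ with $|f'|\le1$. Let $P$ be its primitive with $P(0)=0$, and let $X_\sigma$ be the flow $dX_\sigma/d\sigma=f(X_\sigma)$. We fix the magnification $\beta=3N$ and put $\sigma_0=\ln\beta$, so that $1<\sigma_0<N$.

A step centered at $z_0$ has three stages, each of length $\tau$. In all of them $\Theta=\dot\sigma(t)P(z-z_0)$.

1. The stretch follows $\sigma(t)=\sigma_0\sin^2(\pi t/2\tau)$.
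2. The stretch is held at $\sigma_0$ while the pattern $S$ is on.
3. The first stage is run backwards.

The resulting flow is $X(Z,t)=z_0+X_{\sigma(t)}(Z-z_0)$. Every step ends with $\Theta=0$ and $D=1$ exactly. From Eq. (2),

$$A\le C\,\frac{\sigma_0\|P\|_\infty+\sigma_0^2\|f\|_\infty^2}{\tau^2}+\|S\|_\infty. \tag{4}$$

We need estimates for the stretch that are uniform in $N$. Consider starting points along whose trajectories $f'\ge-1/\sigma_0$. At such points, and for $\chi$ supported on them, we claim that for $0\le\sigma\le\sigma_0$

$$e^{-1}\le X_\sigma'\le\beta,\qquad |X_\sigma''|\le\tfrac32\beta,\qquad \|D\chi\|_\infty\le\sqrt e\,\|\chi\|_\infty,\qquad \|(D\chi)''\|\le C\|\chi\|_{H^2}. \tag{5}$$

The first bound follows from $X_\sigma'=\exp\int_0^\sigma f'(X_s)\,ds$. It gives $Y'\le e$, and hence the third. Bernstein's inequality gives $|f''|\le Q/2$ and $|f'''|\le Q^2/4$. The second bound then follows from $X_\sigma''=X_\sigma'\int_0^\sigma f''(X_s)X_s'\,ds$, $X_s'\le e^s$ and $Q\beta=3$.

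For the last bound, put $Y_s=X_{-s}$ and $\zeta_s=\ln Y_s'$. Then

$$\zeta_\sigma'=-\int_0^\sigma f''(Y_s)Y_s'\,ds,\qquad \zeta_\sigma''=-\int_0^\sigma\big[f'''(Y_s)Y_s'^2+f''(Y_s)Y_s'\zeta_s'\big]ds.$$

Both are bounded by absolute constants, because $\sigma_0Q<1$. The claim now follows from

$$(D\chi)''=D\Big[Y'^2\chi''+2Y'\zeta'\chi'+\big(\tfrac12\zeta''+\tfrac14\zeta'^2\big)\chi\Big],$$

where the coefficients are evaluated at $z=X(Z)$.

During a pulse the atoms collect the phase

$$b_0(Z,t)=\int_0^tS\big(X(Z,t'),t'\big)\,dt'.$$

We define the effective potential by $TU_{\rm eff}=b_0(\cdot,t_p)$.

## 4. Pattern construction

We now choose $f$ and $S$ so that $U_{\rm eff}$ is close to $U$, and so that throughout the pulse

$$|b_0|+|b_0'|+|b_0''|\le CT\|U\|_\infty. \tag{6}$$

**A single lens.** Suppose that only the region $|Z|\le\Lambda$ matters, with $\Lambda\ge1$. Take $\Lambda_0\ge2\Lambda$ and $q=1/(\beta\Lambda_0)$. Use one step, centered at the origin, with

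$$\tau=t_p/3,\qquad f(y)=\frac{\sin qy}{q},\qquad S(z)=\frac T\tau\,U(z/\beta).$$

Since $|X_s|\le e^s\Lambda$, these trajectories have $f'\ge1-\tfrac12q^2\Lambda^2e^{2s}>0$, so Eq. (5) applies. Integrating over $s$ gives $1-\Lambda^2/(4\Lambda_0^2)\le X_{\sigma_0}'/\beta\le1$.

Here $U_{\rm eff}=U(X_{\sigma_0}/\beta)$. Bernstein's inequality and Eq. (5) give Eq. (6) on $|Z|\le\Lambda$. On this region, using Eq. (4) for the cost,

$$|U_{\rm eff}-U|\le\frac{\Lambda^3}{4\Lambda_0^2}\|U\|_\infty,\qquad A\le C\left(\frac{\Lambda_0N\ln N}{t_p}\right)^2+\frac{3T\|U\|_\infty}{t_p}. \tag{7}$$

**A lens array.** A single lens magnifies the whole cloud, so its cost grows with the length. An array instead magnifies short pieces and compresses the gas slightly between them. It is then shifted until every piece has been treated. For $0<\varepsilon\le1/2$, set

$$n=2+\lceil\log_2(N/\varepsilon)\rceil,\quad \ell=32nN,\quad \Delta=\frac\pi2,\quad J=\left\lceil\frac{2\ell(1+\sigma_0)}{\Delta}\right\rceil,\quad L=J\Delta.$$

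Let $f_0$ be the continuous, odd, $L$-periodic sawtooth with slope $1$ on $|y|\le\ell$. On the rest of the period its slope is $-2\ell/(L-2\ell)\ge-1/\sigma_0$. We smooth it with the normalized kernel

$$K(x)=c_n\operatorname{sinc}^{2n}(\alpha x),\qquad \alpha=\frac1{4nN},\qquad \operatorname{sinc}u=\frac{\sin u}{u}.$$

This kernel is non-negative and has bandwidth $Q/2$. Because $\operatorname{sinc}^{2n}u\ge2/3$ for $|u|\le n^{-1/2}$, we have $c_n\le\alpha\sqrt n$. Because $|\operatorname{sinc}u|\le1/|u|$, the weight of $K$ outside $|x|\le8nN$ is at most $4^{1-n}\sqrt n/(2n-1)\le2^{-n}$.

The field $f=K*f_0$ therefore satisfies $|f|\le\ell$ and $-1/\sigma_0\le f'\le1$. Thus Eq. (5) holds on the whole line. Moreover, $f'\ge1-2^{1-n}$ for $|y|\le24nN$. Trajectories that start in $|y|\le8n$ stay in this region. Since $2^{1-n}\sigma_0\le\varepsilon/2$,

$$1-\frac\varepsilon2\le\frac{X_{\sigma_0}(y)}{\beta y}\le1\qquad(0<|y|\le8n). \tag{8}$$

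For the flashes we use a windowed sampling kernel [22],

$$g(y)=\operatorname{sinc}(2y)\,\operatorname{sinc}^2(y/4)\,\operatorname{sinc}^n(y/2n),$$

which has bandwidth 3. Multiply $U(y)$ by the last two factors of $g(Z-y)$. The product is square integrable and has bandwidth 2, so the sampling theorem at $y=Z$ gives

$$U(Z)=\sum_{j\in\mathbb Z}U(j\Delta)\,g(Z-j\Delta). \tag{9}$$

The product of the first two factors of $g$ decays as $|y|^{-3}$, as do its derivatives. The last factor and its first two derivatives are bounded by $|\operatorname{sinc}(y/2n)|^{n-2}$. Hence, for $r=0,1,2$,

$$|g^{(r)}(y)|\le\frac{C}{(1+|y|)^3}\times\begin{cases}1,&|y|<4n,\\ 2^{-n},&|y|\ge4n.\end{cases} \tag{10}$$

The pulse has $J$ steps, each with $\tau=t_p/(3J)$. Step $p=0,\dots,J-1$ is centered at $p\Delta$ and flashes

$$S(z)=\frac T\tau\sum_{j\equiv p\ (\mathrm{mod}\ J)}U(j\Delta)\,g\!\left(\frac{z-j\Delta}{\beta}\right). \tag{11}$$

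This pattern has bandwidth $3/\beta=Q$ and places one spot at the center of each lens. Since $X_\sigma(y+L)=X_\sigma(y)+L$, the complete pulse produces

$$U_{\rm eff}(Z)=\sum_{j\in\mathbb Z}U(j\Delta)\,G(Z-j\Delta),\qquad G(y)=g\big(X_{\sigma_0}(y)/\beta\big).$$

By Eq. (5), $G$, $G'$ and $G''$ are bounded by $C(|g|+|g'|+|g''|)$ evaluated at $X_{\sigma_0}(y)/\beta$. We distinguish two ranges.

- For $|y|\le8n$, Eqs. (8) and (10) give $|G^{(r)}|\le C(1+|y|)^{-3}$. With the mean value theorem they also give $|G-g|\le C\varepsilon(1+|y|)^{-2}$.
- For $|y|>8n$, we have $|X_{\sigma_0}(y)|/\beta\ge\max\{4n,\ |y|/(e\beta)\}$, by monotonicity and Eqs. (5) and (8). Both $|G^{(r)}|$ and $|g|$ are then at most $C2^{-n}\big(1+|y|/(e\beta)\big)^{-3}$. Their sum over any grid of spacing $\Delta$ is at most $C2^{-n}\beta\le C\varepsilon$.

It follows that $\sum_j|G^{(r)}(Z-j\Delta)|\le C$. This proves Eq. (6) on the whole line, because $b_0/T$ is the sum for $U_{\rm eff}$ with weights between 0 and 1.

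We compare with Eq. (9) for the accuracy. For the cost we insert into Eq. (4) the bounds $\|P\|_\infty\le\ell L$, $\sigma_0\le n$, $J\le Cn^2N$ and $\|S\|_\infty\le CT\|U\|_\infty/\tau$. The result is

$$\|U_{\rm eff}-U\|_\infty\le C\varepsilon\|U\|_\infty,\qquad A\le C\,(1+\|U\|_\infty)\,\frac{N^4\ln^8(N/\varepsilon)}{t_p^2}. \tag{12}$$

## 5. Results

We first use the same model as [4], the non-polynomial Schrödinger equation (NPSE) [23]:

$$i\partial_t\psi=\Big[-\tfrac12\partial_z^2+V_{\rm mag}+W+\mu(|\psi|^2)\Big]\psi,\qquad \mu(\rho)=\omega_\perp\frac{1+3a_s\rho}{\sqrt{1+2a_s\rho}}. \tag{13}$$

Here $\omega_\perp$ is the transverse trap frequency and $a_s\ge0$ is the scattering length. The target evolution $\phi$ solves Eq. (13) with the static $U$ in place of $W$. We assume that $\phi$ is bounded in $H^2$ up to a final time $t_f$.

**Result 1 (clouds of any length).** *Drive the gas with the lens array, with $T=\varepsilon$ and $t_p=\varepsilon^2$, starting from $\psi(0)=\phi(0)$. At all times $t\le t_f$ between pulses,*

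$$\|\psi(t)-\phi(t)\|\le C\varepsilon\|\phi\|,\qquad\text{and}\qquad A\le C\,N^4\varepsilon^{-4}\ln^8(N/\varepsilon).$$

*The constant depends only on $t_f$, $\omega_\perp$, $a_s$, $\|U\|_\infty$, $\|V_{\rm mag}\|_\infty$ and the maxima in time of $\|\phi\|_\infty$ and $\|\phi\|_{H^2}/\|\phi\|$.*

None of these quantities involves the length of the cloud. The $L^1$ error of the density, divided by the atom number, is at most $2C\varepsilon$.

*Proof.* The function $r\mapsto\mu(r^2)$ is Lipschitz with constant $C_\mu=2\omega_\perp\sqrt{2a_s}$. Let a bounded trial function $\tilde\psi$ solve Eq. (13) up to a residual $R$. Write the difference of the nonlinear terms as

$$\mu(|\psi|^2)(\psi-\tilde\psi)+\big[\mu(|\psi|^2)-\mu(|\tilde\psi|^2)\big]\tilde\psi.$$

The first part is a real potential acting on $\psi-\tilde\psi$ and does not change its norm. Therefore

$$\frac{d}{dt}\|\psi-\tilde\psi\|\le C_\mu\|\tilde\psi\|_\infty\|\psi-\tilde\psi\|+\|R\|. \tag{14}$$

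The large potential $W$ does not appear in this estimate.

Let $b=b_0-tU_{\rm eff}$ on the first period. It vanishes at both ends, and we extend it periodically. By Eq. (6), $b$, $b'$ and $b''$ are $O(T)$. Take $\chi=e^{-ib}\phi$ and $\tilde\psi=e^{i\Theta}D\chi$. Equation (3) gives

$$
\begin{aligned}
e^{-i\Theta}R={}&D\big[(U-U_{\rm eff})\chi\big]+\tfrac12\Big\{(D\chi)''-D\big[e^{-ib}\phi''\big]\Big\}\\
&+\Big\{D\big[(V_{\rm mag}+\mu(|\phi|^2))\chi\big]-\big(V_{\rm mag}+\mu(|D\chi|^2)\big)D\chi\Big\}.
\end{aligned}
$$

By Eq. (12), the first term has norm at most $C\varepsilon\|\phi\|$.

Between pulses $D=1$, so the last bracket vanishes. The middle bracket is then $-e^{-ib}[2ib'\phi'+(ib''+b'^2)\phi]$, with norm at most $CT\|\phi\|$.

During pulses, both brackets have norm at most $C\|\phi\|$ by Eq. (5). The pulses last a total time of at most $(t_f/T+1)t_p\le C\varepsilon$.

Thus $\int_0^{t_f}\|R\|\,dt\le C\varepsilon\|\phi\|$. Since $\|\tilde\psi\|_\infty\le\sqrt e\,\|\phi\|_\infty$, Gronwall's lemma applied to Eq. (14) gives $\|\psi-\tilde\psi\|\le C\varepsilon\|\phi\|$. Between pulses we also have $\|\tilde\psi-\phi\|\le CT\|\phi\|$. The bound on $A$ is Eq. (12). ∎

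The NPSE neglects correlations and assumes that the transverse profile adjusts instantly, which fast pulses may violate. The next result needs neither assumption. Let $H_0$ describe $N_a$ bosons in the chip potential $V_{\rm mag}$, in one of two models:

- the Lieb–Liniger gas, with contact coupling $g_{\rm 1D}\ge0$;
- a three-dimensional gas with a bounded pair interaction and a continuous transverse trap $V_\perp(x,y)\ge0$, such as a radio-frequency dressed double well.

In both models the light shift depends on position only through $z$. Put $\mathcal U=\sum_iU(z_i)$.

**Result 2 (exact many-body dynamics).** *Fix a normalized state $\Psi_0$, a time $t_f$ and an error $\delta>0$. There are $T=t_f/m_f$, $t_p$ and $\Lambda_0$, all independent of $N$, such that the single-lens drive gives*

$$\big\|\Psi(mT)-e^{-imT(H_0+\mathcal U)}\Psi_0\big\|\le\delta\qquad(m=0,\dots,m_f).$$

*Its cost is $A\le C\,N^2\ln^2N$, where $C$ depends on the system, $\Psi_0$, $t_f$ and $\delta$.*

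*Proof.* Let $\Psi_m=(e^{-iTH_0}e^{-iT\mathcal U})^m\Psi_0$. Since $\mathcal U$ is bounded, the Trotter product formula [24] converges strongly, and uniformly on bounded time intervals. We can therefore choose $m_f$ so that every $\Psi_m$ is within $\delta/2$ of its target. Put $\eta=\delta/(8m_f)$.

Approximate each $\Psi_m$ within $\eta$ by a normalized, symmetric, smooth function $\Xi_m$ of compact support that vanishes near all planes $z_i=z_j$. Such functions are dense. Choose $\Lambda$ so that all these supports lie in $|z_i|\le\Lambda$.

Construct a trial state for one pulse by applying $e^{i\Theta}De^{-ib_0}$ to each coordinate $z_i$ of $\Xi_m$. All atoms follow the same invertible flow, so this state still vanishes near the planes $z_i=z_j$. It lies in the domain of $H_0$, and the contact interaction does not act on it.

By Eq. (3), the drive cancels from the residual. What remains is the kinetic energy and the potentials in $H_0$, which are bounded on the support. By Eqs. (5) and (6), the norm of the residual is at most a constant $C_m$ independent of $N$, $t_p$ and $\Lambda_0$. The pulse thus maps $\Xi_m$ to $e^{-iT\sum_iU_{\rm eff}(z_i)}\Xi_m$, with error at most $C_mt_p$.

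By Eq. (7), a large $\Lambda_0$ brings this state within $\eta$ of $e^{-iT\mathcal U}\Xi_m$, for every $N$. Now choose $t_p$ so small that, for each $m$, the error $C_mt_p$ and the effect of replacing $e^{-i(T-t_p)H_0}$ by $e^{-iTH_0}$ on $e^{-iT\mathcal U}\Xi_m$ add up to at most $\eta$.

One period then maps $\Psi_m$ to within $4\eta$ of $\Psi_{m+1}$, counting the two exchanges between $\Psi_m$ and $\Xi_m$. By unitarity the errors add to at most $\delta/2$. The cost follows from Eq. (7). ∎

The same proof applies to the lens array, with Eq. (12) in place of Eq. (7).

No drive of any kind improves on the order in Result 2 for all systems. The obstruction is that weak, smooth potentials keep Gaussian wave packets nearly Gaussian [25]. This fact was used in [26] to bound control times.

**Result 3 (optimality).** *Consider one atom with $V_{\rm mag}=0$, initially in a Gaussian wave packet. Suppose that the target state at $t_f$ lies at distance $d>0$ from the set of Gaussian wave packets. For all large $N$, every drive that reaches this state within $d/2$ has*

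$$A>\left(\frac{N\ln N}{4t_f}\right)^2.$$

For example, $d>0$ for $U=\cos z$ and small $t_f$. The reason is that $\phi(0)\cos z$ is not a quadratic polynomial times $\phi(0)$, so the evolution leaves the Gaussian family at first order in time.

*Proof.* Put $\nu=Q\sqrt A$. Bernstein's inequality gives $|W''|\le\nu^2$ and $|W'''|\le\nu^2Q$. Let $z_c(t)$ be the classical trajectory of the packet's center. Replace $W$ by its second-order Taylor polynomial at $z_c(t)$. The resulting solution $\psi_G$ is exactly Gaussian.

In this quadratic potential, the Heisenberg operator $x=z-z_c$ obeys $\ddot x=-W''(z_c,t)\,x$. The width of $\psi_G$ is therefore $s(t)\le(s_0+tp_0)e^{\nu t}$, where $s_0$ and $p_0$ are the initial position and momentum spreads.

The Taylor remainder is at most $\nu^2Q|x|^3/6$, and $\|x^3\psi_G\|=\sqrt{15}\,s^3$. Duhamel's formula gives

$$\|\psi(t_f)-\psi_G(t_f)\|\le\frac{\sqrt{15}}6\,t_f\,\nu^2Q\,(s_0+t_fp_0)^3e^{3\nu t_f}.$$

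If $\nu t_f\le\frac14\ln N$, the right side is $O(N^{-1/4}\ln^2N)$. For large $N$ it is below $d/2$, and the target is missed by more than $d/2$. ∎

The lens sequences settle the scaling, but their constants are large. For $N=2$ a much gentler drive is available. It combines the Kapitza potential [27] with the frequency mixing used in structured illumination [28].

Let $U$ be a finite Fourier sum, and split it as $U=U_0+\sum_{l=1,2}(U_l+U_l^*)$. The three parts $U_0$, $U_1$ and $U_2$ contain the wave numbers in $[-Q,Q]$, $(Q,3Q/2]$ and $(3Q/2,2Q]$, respectively. Fix $c>0$ and put $q_l=lQ/2$. The functions $s_l=e^{-iq_lz}U_l/c$ have wave numbers in $(Q/2,Q]$. Let $\Gamma_l$ be the zero-mean primitive of $2(ce^{-iq_lz}+s_l)$, and set

$$\Theta=-\sum_l\operatorname{Im}\big(\Gamma_le^{il\Omega t}\big),\qquad W=U_0-\sum_l|s_l|^2-\partial_t\Theta. \tag{15}$$

This drive has bandwidth $Q$.

**Result 4 (doubling).** *Let $V_{\rm mag}'$ be bounded, and let $\phi$ be bounded in $H^3$ on $[0,t_f]$. Start from $\psi(0)=e^{i\Theta(\cdot,0)}\phi(0)$, which requires only a diffraction-limited phase imprint. Under the drive (15), the solution of Eq. (13) equals $e^{i\Theta}\phi$ up to a global phase and an $L^2$ error $O(1/\Omega)$.*

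*Proof.* Removing the factor $e^{i\Theta}$ cancels the term $-\partial_t\Theta$ and turns the kinetic energy into $\frac12(-i\partial_z+\Theta')^2$. Its time average adds the potential

$$\tfrac14\sum_l|\Gamma_l'|^2=\sum_l\big(c^2+|s_l|^2+U_l+U_l^*\big).$$

The total averaged light shift is therefore $U+2c^2$, and we drop the constant.

The remainder $\mathcal A(t)$ is a first-order differential operator with zero time average. Thus $\mathcal B=\int_0^t\mathcal A\,dt'$ has coefficients of order $1/\Omega$. The bounded trial function $\tilde\phi=\phi-i\mathcal B\phi$ has the residual

$$\mathcal B\,\partial_t\phi+i\big(-\tfrac12\partial_z^2+V_{\rm T}+\mathcal A\big)\mathcal B\phi+\mu(|\phi|^2)\phi-\mu(|\tilde\phi|^2)\tilde\phi,$$

which is $O(1/\Omega)$ in $L^2$. Equation (14), applied to $e^{i\Theta}\tilde\phi$, completes the proof. ∎

As an example, take $U=U_*\cos2Qz$, for which only $l=2$ is needed, and choose $c^2=U_*/2$. The drive reduces to the elementary Kapitza lattice $A\sin Qz\cos2\Omega t$. In physical units,

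$$A=2\hbar\Omega\sqrt{8U_*/E_Q},\qquad E_Q=\hbar^2Q^2/M.$$

For $^{87}$Rb and the optics of [4], $E_Q/h\approx1.7$ kHz. With $U_*/h=0.5$ kHz and a modulation frequency $2\Omega/2\pi=20$ kHz, the formula gives $A/h\approx31$ kHz. The period is 0.82 µm, half the shortest period of any static intensity pattern. By Eq. (1), imitating this lattice statically over 160 µm would take more than $10^{40}U_*$.

## 6. Conclusion

We have shown that diffraction does not limit the potentials that a far-detuned, scalar light shift can simulate for a 1D Bose gas. Time modulation replaces the exponential cost of static patterns by a polynomial one. The cost is of order $N^2\ln^2N$ for a given cloud, which is optimal in general, and at most $N^4$ times logarithms uniformly in the cloud length. The best exponent for long clouds lies between 2 and 4, and we have not determined it.

The results concern ideal light shifts and finite times. They bound the error of the state, not the absorbed energy. A pattern error $\delta W$, for instance from the binary mirrors, adds a term proportional to $\int\|\delta W\|_\infty\,dt$ to the upper bounds on this error. Strong drives therefore need correspondingly precise patterns.

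With the unoptimized constants used here, the lens array is far beyond the laser power and frame rate of [4]. The doubling drive is the natural first experimental test. Combined with the feedback methods of [4–6], it could give access to thinner tunnel barriers, steeper box walls and density modulations closer to the healing length.
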